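# Log Sarkisov Program with Log Canonical Boundaries

Claude

*Autonomous unpublished manuscript*

**Contents**

§0. Introduction.

§1. Flowchart for Log Sarkisov Program with LC Boundaries.

§2. Ascending Chain Condition for Germs of Thresholds.

§3. Termination of Flowchart.

§4. Two Examples and the Problems of Bruno–Matsuki.

The log Sarkisov program of Bruno–Matsuki[3] is an algorithm which untwists a birational map between log Mori fiber spaces by blowing up maximal singularities. This paper extends the algorithm, with its termination, to every dimension and to log canonical boundaries on klt varieties. This includes the weakly kawamata log terminal (wklt, that is, dlt) case, which [3] treats for surfaces and leaves open from dimension 3 on.

When the coefficient 1 is allowed there can be infinitely many maximal singularities, and a free choice among them can make the algorithm run forever. We break the ties by lowering the boundary infinitesimally, so that the thresholds in the Sarkisov degree become germs of functions. Termination then rests on an ascending chain condition for such germs.

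## §0. Introduction

We work over $\mathbb C$. Varieties are normal, and projective except in §2. The given boundaries have rational coefficients, and $a(E,Y,\Delta)$ is the *log* discrepancy. Our terminology is that of Kollár–Mori[14]. Links of types (I)–(IV) are as in [3], Theorem 1.2.

**Definition 0.1.** A *log Mori fiber space* $(X,B)\to S$ is a contraction with $\dim S<\dim X$ and $\rho(X/S)=1$, where $X$ is $\mathbb Q$-factorial and klt, $(X,B)$ is lc, and $-(K_X+B)$ is ample over $S$. Two of them are *Sarkisov related* if they are end results of MMPs starting from one $\mathbb Q$-factorial lc pair $(W,B_W)$.

In [3] the pair $(W,B_W)$ is log smooth, which is a special case.

Two statements go by the name of the Sarkisov program. The weak one says that the induced birational map is *some* composite of links. It was proved for klt pairs by Hacon–McKernan[7] and for lc surfaces by Miyamoto[15]. For lc pairs on $\mathbb Q$-factorial klt varieties it is a case of Chen–Liu–Wang[4], Theorem 1.3.

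The strong one says that the untwisting algorithm terminates. For terminal varieties this is due to Corti[5] in dimension 3, He[12] in dimension 4, Han–Liu–Zhuang[10] in dimension 5, and Hashizume[11] in general. For klt 3-folds it is the content of [3], Theorem 3.8, whose boundedness hypothesis is now a theorem of Birkar[1]. Das–Mascharak[6] give a Kähler version. In these results the coefficients are bounded by some $\epsilon<1$. For $\epsilon=1$ the only result I know is the surface case in [3], §4.

The algorithm depends on an auxiliary linear system on the target, which we call a *polarization* (Definition 1.3). The one used in [3] is *complete*. We also use *adapted* polarizations, which have mild base conditions. A complete polarization is adapted if the only divisors contracted by the map are components of $B$.

**Theorem 0.2 (Log Sarkisov Program with lc boundaries).** *Let $\Phi$ be the birational map between Sarkisov related log Mori fiber spaces $(X,B)\to S$ and $(X',B')\to S'$ of dimension $n$. Fix a polarization and run the flowchart of §1, with arbitrary choices.*

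*(i) The flowchart provides a next link until it reaches $(X',B')\to S'$. All the intermediate spaces are log Mori fiber spaces. The quasi-effective threshold $\mu$ never increases, and the degree $(\mu,\lambda,e)$ drops after each link of type (I) or (II).*

*(ii) In every run $\mu$ takes finitely many values, and there are finitely many links of types (I), (II) and (III). If $n\le3$, every run is finite.*

*(iii) Adapted polarizations exist. For each of them, in every dimension, every run is finite and there are only finitely many runs. For all sufficiently small $\delta>0$, these are exactly the runs of the klt flowchart for $(X,(1-\delta)B)\dashrightarrow(X',(1-\delta)B')$ described in Remark 1.9.*

*(iv) For a complete polarization, in every dimension, every finite initial segment of a run can be continued to a finite run.*

Termination of the klt flowchart for each fixed $\delta$ does not give the theorem, since a priori its runs could change and grow longer as $\delta\to0$. The new ingredient is Theorem 2.2. In §4 we answer Problem 1 of [3] in the negative and say what remains open.

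Besides the cone theorem and the bound of Kawamata[13] on lengths of extremal rays, we use the following results.

**BCHM** ([2]). A klt MMP with scaling terminates over a birational base. An exceptional divisor of log discrepancy $<1$ over a klt pair can be extracted alone, on a $\mathbb Q$-factorial model. A $\mathbb Q$-factorial variety of Fano type over $T$ is a Mori dream space over $T$. A segment of klt big boundaries has finitely many weak lc models.

**ACC** (Hacon–McKernan–Xu[8], Theorem 1.1). In bounded dimension, the thresholds $\operatorname{lct}(Y,\Delta;H)$ satisfy the ascending chain condition when the coefficients of $\Delta$ and $H$ lie in fixed DCC sets.

**Finiteness** (Hashizume[11], Theorem 1.3). Let $\mathfrak F$ be a set of small birational maps $\psi:Y_0\dashrightarrow Y$ between $\mathbb Q$-factorial projective varieties, containing the identity of $Y_0$. Suppose that for every effective $\mathbb R$-divisor $G_0$ on $Y_0$ there is a rational $\alpha>0$ with $(Y,2\alpha\psi_*G)$ klt for all $G\in|G_0|_{\mathbb R}$ and all $\psi\in\mathfrak F$. Then $\mathfrak F$ is finite up to isomorphisms compatible with the maps from $Y_0$.

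The last result is needed only for part (iii).

## §1. Flowchart for Log Sarkisov Program with LC Boundaries

We keep the notation of Theorem 0.2 and write $\phi':X'\to S'$. A birational map is *an isomorphism at* a prime divisor $F$ over $X$ if it is an isomorphism near the generic point of the center of $F$.

We use the Negativity Lemma mostly in the following form ([14], 3.38 and 3.39). A $D$-negative flip or divisorial contraction lowers the pull back of $D$ to a common resolution by an effective divisor. This divisor contains $F$ exactly when the step is not an isomorphism at $F$.

Applied to the two MMPs from $(W,B_W)$, it gives the following facts, and the same facts with $X$ and $X'$ exchanged.

- **(R1)** A divisor lying on both $X$ and $X'$ has the same coefficient in $B$ and $B'$.
- **(R2)** If $E$ lies on $X$ and is exceptional over $X'$, then $a(E,X',B')>a(E,X,B)$.
- **(R3)** The center on $X'$ of such an $E$ contains no lc center of $(X',B')$.

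For (R3), note that $E$ lies on $W$, while $W\dashrightarrow X'$ is an isomorphism at every lc place of $(X',B')$.

A *germ* is an affine function $x(\delta)=x^0+x^1\delta$. Germs are ordered by their values at small $\delta>0$, that is, lexicographically. "For small $\delta$" means for all $\delta$ in an interval $(0,\delta_0)$, which may depend on the objects at hand.

Fix a rational $0<\theta<1$ smaller than all log discrepancies of $(X,0)$ and $(X',0)$. Call a prime divisor over $X$ *old* if it lies on $X$ or on $X'$, and *new* otherwise. Put
$$b_\delta(E)=\begin{cases}(1-\delta)\cdot(\text{coefficient of }E\text{ in }B\text{ or }B')&\text{if }E\text{ is old},\\ 1-\theta\delta&\text{if }E\text{ is new}.\end{cases}$$
Thus $0\le b_\delta(E)\le1-\theta\delta$ for $0\le\delta<1$.

A *model* is a $\mathbb Q$-factorial projective variety $Y$ with a birational map to $X$. It carries the boundary $B_Y(\delta)=\sum_{E\subset Y}b_\delta(E)E$, and we put $B_Y=B_Y(0)$.

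Let $q:X''\to X'$ be a birational morphism from a klt model, and let $\mathcal H$ be a very ample complete linear system on $X''$. Write $H_Y$ for a general member of its strict transform on $Y$. This is a big divisor. Write $m_Y(E)$ for the multiplicity along $E$ of that transformed system. Set
$$L_Y(\delta,t)=K_Y+B_Y(\delta)+tH_Y,$$
$$d_Y(E;\delta,t)=a(E,Y,B_Y(\delta))-t\,m_Y(E)-(1-b_\delta(E)).$$
The number $d_Y(E;\delta,t)$ vanishes if $E$ lies on $Y$. For a morphism of models $p:V\to Y$ we have
$$L_V(\delta,t)=p^*L_Y(\delta,t)+\sum_{E\subset V} d_Y(E;\delta,t)E.\tag{1.1}$$

Call $Y$ *$\delta$-terminal* if $d_Y(E;\delta,0)>0$ for every $E$ exceptional over $Y$. Call it *admissible* if it is $\delta$-terminal for small $\delta$. In that case $(Y,B_Y(\delta))$ is klt for small $\delta$, so $Y$ is klt and $(Y,B_Y)$ is lc.

A *test resolution* of $Y$ is a log resolution $V$ of $(Y,B_Y)$ which dominates $X$ and $X''$. We denote by $F_i$ its exceptional divisors and the strict transforms of the components of $B_Y$.

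**Lemma 1.1.** *Let $0<\delta<1$ and $t\ge0$, and suppose $d_Y(F_i;\delta,t)\ge0$ for all $i$. Then $d_Y(E;\delta,t)>0$ for every $E$ exceptional over $V$. If moreover $t<1$, then $(Y,B_Y(\delta)+tH_Y)$ is klt.*

*Proof.* Put $a(E)=a(E,Y,B_Y(\delta))-t\,m_Y(E)$. Since $\mathcal H$ is free on $V$,
$$a(E)=a\Big(E,V,\sum F_i\Big)+\sum a(F_i)\operatorname{mult}_EF_i.\tag{1.2}$$
By assumption $a(F_i)\ge\theta\delta$. If $E$ is exceptional over $V$, the nonnegative integers $a(E,V,\sum F_i)$ and $\operatorname{mult}_EF_i$ add up to $a(E,V,0)\ge2$. Hence $a(E)\ge2\theta\delta$. As $E$ is new, $d_Y(E;\delta,t)=a(E)-\theta\delta>0$. The last assertion follows from Bertini's theorem on $V$. ∎

So $\delta$-terminality is decided by finitely many affine inequalities. A model is therefore admissible as soon as it is $\delta$-terminal for a sequence $\delta\to0$. Test resolutions are admissible.

The models $X$ and $X'$ are admissible too. For old exceptional divisors use (R2). For new ones use
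$$a(E,X,(1-\delta)B)\ge\delta\,a(E,X,0)>\theta\delta.$$

**Definition 1.2 (the log Sarkisov degree).** Let $\phi_Y:(Y,B_Y)\to S_Y$ be a log Mori fiber space with $Y$ admissible. Define germs $\tau_Y$ and $c_Y$ by
$$L_Y(\delta,\tau_Y(\delta))\equiv0\ \text{ over }S_Y,\qquad c_Y=\min_{m_Y(F_i)>0}\frac{d_Y(F_i;\delta,0)}{m_Y(F_i)},$$
with $\min\emptyset=\infty$. The $F_i$ attaining the minimum are the *crepant divisors*, and $e_Y$ is their number. The log Sarkisov degree is
$$(\mu,\lambda,e)=(1/\tau_Y,\ 1/c_Y,\ e_Y),$$
ordered lexicographically. We also put $t_Y=\min\{c_Y,\tau_Y\}$.

We have $\tau_Y^0>0$ and $c_Y>0$. By Lemma 1.1, for small $\delta$ the number $c_Y(\delta)$ is the largest $t$ with $d_Y(\,\cdot\,;\delta,t)\ge0$. The crepant divisors are all the exceptional $E$ with $d_Y(E;\delta,c_Y(\delta))=0$. So nothing depends on $V$.

At $\delta=0$ we recover the thresholds $\mu$ and $\lambda$ of [3] for $\epsilon=1$, where $\lambda$ may be infinite. The terms in $\delta$ only break ties.

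**Definition 1.3.** The system $\mathcal H$ is a *polarization* if

- **(P1)** $H_{X'}\sim_{\mathbb Q}-\mu'(K_{X'}+B')+\phi'^*A'$ with $\mu'>1$ and $A'$ ample, and
- **(P2)** $c_{X'}>\tau_{X'}$.

It is *complete* if $X''=X'$, in which case (P2) is automatic. It is *adapted* if every prime divisor on $X$ outside $\operatorname{Supp}B$ lies on $X''$.

We write $\tau'=\tau_{X'}$. Its constant term is $1/\mu'<1$. For small $\delta$, the divisor $L_{X'}(\delta,\tau'(\delta))$ is the pull back of an ample class on $S'$.

**Lemma 1.4.** *Adapted polarizations exist.*

*Proof.* Let $\Sigma\subset X'$ be the union of the centers of the divisors contracted by $\Phi$, and let $U=X'\setminus\Sigma$. By (R3), $\Sigma$ contains no lc center of $(X',B')$. Blowing up centers repeatedly ([14], 2.45) and normalizing, we get $X_1\to X'$, an isomorphism over $U$, on which all these divisors lie.

Take a log resolution $V\to X_1$ with reduced exceptional divisor $G$. Let $X''$ be a minimal model of $(V,(1-\theta)G)$ over $X_1$. By the choice of $\theta$ and the Negativity Lemma, $q:X''\to X'$ is small over $U$. It is thus an isomorphism over $U$, since $U$ is $\mathbb Q$-factorial.

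Choose an effective $q$-exceptional Cartier divisor $F$ with $-F$ very ample over $X'$. Choose an ample Cartier divisor $H'$ of the form (P1). Put $\mathcal H=|Nq^*H'-F|$ for $N\gg0$.

Then $m_{X'}(E)=\operatorname{mult}_EF$ does not depend on $N$. If it is positive, the center of $E$ lies in $\Sigma$. In that case $d_{X'}(E;0,0)>0$, by (R2) if $E$ is old, and because $E$ is not an lc place if $E$ is new. So $c_{X'}^0$ is positive and independent of $N$, whereas $\tau_{X'}^0\to0$. This gives (P2) for large $N$. ∎

From now on a polarization is fixed.

**Proposition 1.5 (Nöther–Fano criterion).** *For $Y\to S_Y$ as in Definition 1.2 we have $\tau_Y\le\tau'$. If $c_Y\ge\tau_Y$ and $L_Y(\delta,\tau_Y(\delta))$ is nef for a sequence $\delta\to0^+$, then $Y\dashrightarrow X'$ is an isomorphism of log Mori fiber spaces.*

*Proof* (cf. Corti[5]). Fix a small $\delta$ and drop it from the notation. Let $p:V\to Y$ and $r:V\to X'$ be a common resolution. By (P2) and (1.1),
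$$L_V(\tau')=r^*L_{X'}(\tau')+R',$$
where $R'\ge0$ is supported on all the $r$-exceptional divisors. So $L_Y(\tau')$ is pseudo-effective, which gives $\tau_Y\le\tau'$.

Under the further hypotheses, $L_V(\tau_Y)=p^*L_Y(\tau_Y)+R$ with $R\ge0$ exceptional over $Y$ and $L_Y(\tau_Y)$ nef. The symmetric argument gives $\tau_Y=\tau'$. The Negativity Lemma, applied to $p$ and to $r$, gives $R=R'$. Hence every $r$-exceptional divisor is $p$-exceptional. So $\rho(Y)\le\rho(X')$, with equality only if $Y\dashrightarrow X'$ is small.

The pull back of an ample class on $S'$ is trivial on the fibers of $V\to S_Y$. By rigidity we get a contraction $S_Y\to S'$, and
$$\rho(Y)=\rho(S_Y)+1\ge\rho(S')+1=\rho(X').$$
Thus $S_Y\cong S'$ and $Y\dashrightarrow X'$ is small. It matches the relatively ample divisors $H_Y$ and $H_{X'}$, so it is an isomorphism. ∎

Links come from the two ray game, played in one of two situations.

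**(A)** $p:Z\to Y$ is an extremal divisorial contraction of models with exceptional divisor $E$, and $T=S_Y$. Let $M$ be the pull back of an ample divisor on $Y$. Then, for a constant $\kappa>0$,
$$L_Z(\delta,t)\equiv_T d_Y(E;\delta,t)\,E-\kappa(\tau_Y(\delta)-t)M.\tag{1.3}$$

**(B)** $Z=Y$, $E=0$, and $S_Y\to T$ is a contraction with $\rho(Y/T)=2$. Let $M$ be the pull back of an ample divisor on $S_Y$.

Assume that $Z^0=Z$ is of Fano type over $T$. Let $P_0$ be the ray contracted by $p$ in (A) and by $\phi_Y$ in (B). Let $Q_0$ be the other extremal ray over $T$. As long as $Q_i$ is small, flip it to get $Z^{i+1}$, with flipped ray $P_{i+1}$ and other ray $Q_{i+1}$.

By BCHM this stops at some $Z^r$. If $Q_r$ is divisorial, contract it to $Y^+$ and put $S^+=T$. Otherwise put $Y^+=Z^r$ and let $Y^+\to S^+$ be the contraction of $Q_r$. We get a link of type (II) or (I) in (A), and of type (III) or (IV) in (B).

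**Lemma 1.6.** *(a) We have $M\cdot P_i\le0$ for all $i$. If $Q_i$ is birational, then $M\cdot Q_i>0$, and in (A) also $E\cdot Q_i>0$.*

*(b) Suppose $L_Z(\delta,t)\equiv_T-xE-yM$ with $x,y\ge0$. Then for every $F$*
$$d_Y(F;\delta,t)\le d_Z(F;\delta,t)\le d_{Y^+}(F;\delta,t).$$
*In (A) with $x>0$, the first inequality is strict unless $p$ is an isomorphism at $F$. If $L_Z(\delta,t)\not\equiv_T0$, the second is strict unless $Z\dashrightarrow Y^+$ is an isomorphism at $F$.*

*Proof.* (a) Let $N$ be $M$, or $E$ in situation (A). Then $N\cdot P_0\le0$. Suppose that $N\cdot P_i\le0$, that $Q_i$ is birational, and that $N\cdot Q_i\le0$. Then $-N$ is nef and nonzero over $T$. It is not big over $T$, because $N$ is $\mathbb Q$-linearly equivalent to an effective divisor. So it supports a ray of fiber type.

This ray can only be $P_0$ in situation (B). But there $M$ is nef and nonzero over $T$, so $-M$ is not nef. Hence $N\cdot Q_i>0$, and $N\cdot P_{i+1}<0$ if there is a next flip.

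(b) By (1.1), $d_Z(F)=d_Y(F)+x\operatorname{mult}_FE$. By (a), the birational steps of the game are all $L(\delta,t)$-negative, or all trivial if $L_Z(\delta,t)\equiv_T0$. Apply the Negativity Lemma. ∎

We also note:

**(∗)** *If $U$ is $\delta$-terminal, $t\ge0$ and $d_U(\,\cdot\,;\delta,t)\ge0$, then both properties survive an $L(\delta,t)$-negative flip or divisorial contraction $U\dashrightarrow U^+$.*

Indeed, nothing changes at $F$ if the step is an isomorphism at $F$. Otherwise
$$d_{U^+}(F;\delta,0)\ge d_{U^+}(F;\delta,t)>d_U(F;\delta,t)\ge0.$$

Call a divisor on $Y$ *klt adjoint* if a positive multiple of it is $\mathbb R$-linearly equivalent to $K_Y+\Theta$, with $(Y,\Theta)$ klt and $\Theta$ big. We can then write $\Theta\sim_{\mathbb R}\Theta'+A$ with $(Y,\Theta')$ klt and $A$ ample.

**Lemma 1.7.** *Let $R$ be the ray contracted by $\phi_Y$.*

*(a) If $(Y,\Delta)$ is lc, $A_S$ is ample on $S_Y$ and $x>0$, then $K_Y+\Delta+x\phi_Y^*A_S$ is klt adjoint.*

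*(b) Let $J$ be a nef klt adjoint divisor and $N$ a divisor with $J\cdot R=N\cdot R=0$. Suppose $J-xN$ is not nef for any $x>0$. Then there is a contraction $Y\to T$ as in (B), with $J\equiv_T0$ and $N\cdot Q_0>0$.*

*Proof.* (a) The divisor $-K_Y$ is $\phi_Y$-ample. So for $m\gg0$ there is an ample $G\sim_{\mathbb Q}-K_Y+m\phi_Y^*A_S$ with $(Y,G)$ klt. Take $\Theta=(1-\eta)\Delta+\eta G$, where $\eta m=(1-\eta)x$.

(b) We may assume $J\equiv K_Y+\Theta'+A$. By the cone theorem, $\overline{NE}(Y)$ is spanned by finitely many rays and the part on which $J\ge A/2$. On that part $J-xN\ge0$ for small $x$. So the face $J^\perp$ is polyhedral, and $N$ is positive somewhere on it.

Modulo $R$, this face is spanned by its 2-dimensional faces containing $R$. So $N$ is positive somewhere on one of those. That face is $(K_Y+\Theta')$-negative, and we contract it. ∎

### Flowchart

We START with $Y=X$. At an admissible log Mori fiber space $Y\to S_Y$ we compare $\lambda$ and $\mu$.

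$$\boxed{\text{Case: }\lambda\le\mu}$$

Here $c_Y\ge\tau_Y$. Put $D(\delta)=L_Y(\delta,\tau_Y(\delta))$. Since $\tau_Y\le\tau'<1$, Lemma 1.1 shows that this is the log canonical divisor of a klt pair with big boundary for small $\delta$. For $\delta=0$ the pair is lc.

If $Y\dashrightarrow X'$ is an isomorphism of log Mori fiber spaces, we END. Otherwise:

*Choose any $T$ as in (B) with $D(\delta)\cdot Q_0<0$ for small $\delta$, and play the two ray game.*

For such a $T$ we have $D(\delta)\equiv_T-y(\delta)M$ with $y$ a positive germ. Since the boundary is big, $Y$ is of Fano type over $T$.

We check that $T$ exists. Suppose $D(\delta)$ is not nef, for $\delta=0$ or for one small $\delta$. Let $J=D(\delta)+x\phi_Y^*A_S$ be nef with $x$ minimal. Lemma 1.7, with $N=\phi_Y^*A_S$, gives a $T$ with $D(\delta)\cdot Q_0<0$. If $D(0)$ is not nef, this finishes the proof.

Suppose $D(0)$ is nef. By Proposition 1.5, $D(\delta)$ is not nef for small $\delta$. Fix a small $\delta_0$, and construct $T$ for some $0<\delta\ll\delta_0$. Then $Q_0$ is $D(\delta_0)$-negative, so it contains a curve $\gamma$ with $D(\delta_0)\cdot\gamma\ge-2n$. It follows that
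$$0\le D(0)\cdot\gamma<\frac{2n\delta}{\delta_0-\delta}.$$
As $D(0)$ is a fixed $\mathbb Q$-Cartier divisor, $D(0)\cdot\gamma=0$. So $Q_0$ is $D(\delta')$-negative for every $\delta'>0$.

$$\boxed{\text{Case: }\lambda>\mu}$$

Here $c_Y<\tau_Y$. A *maximal divisorial blow up* is a morphism $p:Z\to Y$ as in (A) with $Z$ admissible and $E$ crepant.

*Choose any maximal divisorial blow up, and play the two ray game.*

For small $\delta$, the divisor $L_Z(\delta,c_Y(\delta))$ is pulled back from $Y$. It is klt, and its negative is nef and big over $S_Y$. So $Z$ is of Fano type over $S_Y$.

Existence is shown as in [3]. Fix a small $\delta$ and run an $L(\delta,c_Y(\delta))$-MMP over $Y$ from a test resolution. By (1.1), the surviving exceptional divisors are exactly the crepant ones. Then run an $L(\delta,0)$-MMP over $Y$. It contracts them all and ends with $Y$. Its last step is a divisorial contraction $Z\to Y$, and $Z$ is $\delta$-terminal by (∗).

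The variety $Z$ is determined by its exceptional divisor, and there are finitely many crepant divisors. So one $Z$ occurs for a sequence $\delta\to0$, and it is admissible.

In both cases we return to the START with $Y^+\to S^+$. This is justified by the next proposition, which completes the proof of Theorem 0.2(i).

**Proposition 1.8.** *The space $(Y^+,B_{Y^+})\to S^+$ is an admissible log Mori fiber space, with $\tau_{Y^+}\ge\tau_Y$ and $c_{Y^+}\ge t_Y$. In particular $t_{Y^+}\ge t_Y$. If $\lambda>\mu$ and $c_{Y^+}=c_Y$, then $e_{Y^+}<e_Y$.*

*Proof.* For small $\delta$, the divisor $L_Z(\delta,t_Y(\delta))$ is a negative multiple of $M$ over $T$. By Lemma 1.6(a) and (∗), $Y^+$ is admissible and $c_{Y^+}\ge t_Y$.

The divisor $-L_Z(\delta,\tau_Y(\delta))$ is numerically equivalent over $T$ to an effective divisor. So its image has nonnegative degree on a general curve in a fiber of $Y^+\to S^+$. Since $H_{Y^+}$ has positive degree there, $\tau_{Y^+}\ge\tau_Y$. In particular $\tau_{Y^+}^0>0$, that is, $-(K_{Y^+}+B_{Y^+})$ is ample over $S^+$.

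For the last assertion, let $F$ be crepant for $Y^+$. By Lemma 1.6(b), $d_Y(F;\delta,c_Y(\delta))=0$ and $Z\dashrightarrow Y^+$ is an isomorphism at $F$. So $F$ is a crepant divisor for $Y$ other than $E$. ∎

**Remark 1.9.** Fix a small $\delta>0$. Use the numbers $\tau_Y(\delta)$ and $c_Y(\delta)$ instead of germs, and $\delta$-terminal models instead of admissible ones. The result is the *klt flowchart*. It is that of [3], §3, for $(X,(1-\delta)B)$ and $\epsilon=1-\theta\delta$, with our choice of $\mathcal H$.

As in Corti[5] and He[12], we allow links in the case $\lambda\le\mu$ which leave $\mu$ unchanged. These can occur when $S_Y\to T$ is birational.

## §2. Ascending Chain Condition for Germs of Thresholds

In this section varieties are quasi-projective. Fix $n$ and a finite set $I\subset[0,1]$. By ACC, the thresholds $\operatorname{lct}(Z,0;\Gamma)$ below do not accumulate to 1 from the left. So there is $0<\eta<1$ with the following property:

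**(†)** *If $Z$ is $\mathbb Q$-factorial of dimension $\le n$, $\Gamma$ has coefficients in $I\cup\{1\}$, and $(Z,(1-\eta)\Gamma)$ is lc, then $(Z,\Gamma)$ is lc.*

Rounding up by (†) after extracting a divisor is a known device; see for instance Zhuang[16], Lemma 5.5. We use it as follows.

**Lemma 2.1.** *Let $Y$ be $\mathbb Q$-factorial and klt of dimension $\le n$, and let $(Y,\Delta)$ be lc with coefficients in $I$. Let $\Theta\ge(1-\eta)\Delta$ satisfy $a(w,Y,\Theta)\ge0$ for every lc place $w$ of $(Y,\Delta)$. Then $(Y,\Theta)$ is lc at the generic point $\xi$ of every lc center of $(Y,\Delta)$.*

*Proof.* Suppose not. Put $\Theta_u=(1-u)(1-\eta)\Delta+u\Theta$. The pair $(Y,\Theta_0)$ is klt. So for some $0<u<1$, after shrinking $Y$ around $\xi$, the pair $(Y,\Theta_u)$ is lc and has an lc place $E$ whose center contains $\xi$. Every lc place $w$ of $(Y,\Delta)$ has $a(w,Y,\Theta_u)>0$. Hence $a:=a(E,Y,\Delta)>0$.

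Let $f:Z\to Y$ be the identity if $E$ lies on $Y$, and the $\mathbb Q$-factorial extraction of $E$ otherwise. The latter exists by BCHM, applied to $\Theta_{u'}$ with $u'$ slightly less than $u$. Since $Y$ is $\mathbb Q$-factorial, $f^{-1}(f(E))=E$.

Let $\Gamma$ be the strict transform of $\Delta$ with the coefficient of $E$ set equal to 1. The log pull back of $\Theta_u$ is lc and is at least $(1-\eta)\Gamma$. So $(Z,\Gamma)$ is lc by (†). On the other hand,
$$K_Z+\Gamma=f^*(K_Y+\Delta)+aE.$$
An lc place $w$ of $(Y,\Delta)$ with center $\xi$ has its center on $Z$ inside $E$. Therefore $a(w,Z,\Gamma)=-a\operatorname{mult}_wE<0$, a contradiction. ∎

**Theorem 2.2.** *Fix $n$ and a finite set $\mathcal I$ of germs $x-y\delta$ with $0\le y\le x\le1$. Let $Y$ be $\mathbb Q$-factorial and klt of dimension $\le n$. Let $B(\delta)$ have coefficients in $\mathcal I$, with $(Y,B(0))$ lc, and let $H\ne0$ be an effective Weil divisor. Then $\operatorname{lct}(Y,B(\delta);H)$ agrees with a germ for small $\delta\ge0$. These germs contain no infinite strictly increasing sequence.*

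A related chain condition, for whole threshold polytopes ordered by inclusion, is due to Han–Li–Qi[9]. The point here is that the interval on which the threshold is affine may shrink along the sequence.

*Proof.* On a log resolution, the threshold is the minimum of finitely many affine functions $a(F,Y,B(\delta))/\operatorname{mult}_FH$. Let the divisor $v$ give the smallest germ $t+s\delta$. Then $s\ge0$ and $t=\operatorname{lct}(Y,B(0);H)$. By ACC, $t$ is eventually constant along an increasing sequence. So we fix $t$ and prove the chain condition for $s$.

The coefficients of the lc boundary $\Delta=B(0)+tH$ lie in a finite set $I$ depending only on $\mathcal I$ and $t$. Take $\eta$ as in (†), and put
$$\Theta=B(\eta)+(t+s\eta)H\ \ge\ (1-\eta)\Delta.$$
Let $w$ be an lc place of $(Y,\Delta)$. The function
$$\delta\mapsto a\big(w,Y,B(\delta)+(t+s\delta)H\big)$$
is affine, vanishes at $0$, and is nonnegative for small $\delta$. So it is nonnegative at $\delta=\eta$. The divisor $v$ is one of these lc places, and its function vanishes identically.

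By Lemma 2.1, $(Y,\Theta)$ is lc on a neighborhood $U$ of the generic point of the center of $v$. Since $a(v,Y,\Theta)=0$ and $\operatorname{mult}_vH>0$,
$$t+s\eta=\operatorname{lct}(U,B(\eta);H).$$
The number $\eta$ does not depend on $Y$. So ACC applies to the right hand side. ∎

We return to the setting of §1. For an admissible log Mori fiber space define the germ
$$\ell_Y=\min\{\operatorname{lct}(Y,B_Y(\delta);H_Y),\ \tau_Y\}.$$
By Lemma 1.1 we have $t_Y\le\ell_Y\le\tau_Y$.

**Corollary 2.3.** *Every nonempty set of germs $\ell_Y$ has a largest element.*

*Proof.* Take an ample Cartier divisor $A$ on $Y$, and form
$$\pi:\hat C=\operatorname{Spec}_Y\bigoplus_{m\ge0}\mathcal O_Y(mA)\to Y,\qquad C=\operatorname{Spec}_{S_Y}\bigoplus_{m\ge0}\phi_{Y*}\mathcal O_Y(mA).$$
The morphism $g:\hat C\to C$ contracts the zero section $Y_0$ to $S_Y$ and is an isomorphism elsewhere.

The divisors $G_C=g_*\pi^*G$, for $G$ on $Y$, generate the class group of $C$. Each $G$ is $\mathbb Q$-linearly equivalent to a multiple of $A$ plus a pull back from $S_Y$, and $A_C\sim0$. So $C$ is $\mathbb Q$-factorial.

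If $-(K_Y+\Gamma)\equiv rA$ over $S_Y$, then
$$g^*(K_C+\Gamma_C)=K_{\hat C}+(1-r)Y_0+\pi^*\Gamma.$$
So $(C,\Gamma_C)$ is lc if and only if $(Y,\Gamma)$ is lc and $r\ge0$. Taking $\Gamma=0$, where $r>0$, we see that $C$ is klt. Therefore
$$\ell_Y(\delta)=\operatorname{lct}\big(C,B_Y(\delta)_C;(H_Y)_C\big).$$
The coefficients $b_\delta(E)$ form a finite set of germs of the required shape. Apply Theorem 2.2 in dimension $n+1$. ∎

## §3. Termination of Flowchart

Consider an infinite run $Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ with bases $S_j$. We abbreviate the subscript $Y_j$ to $j$. By Proposition 1.8, the germs $\tau_j$ and $t_j$ are nondecreasing. For a germ $u$, define germs
$$d_j(F;u)=d_{Y_j}(F;\delta,u(\delta)),\qquad a_j(F;u)=d_j(F;u)+1-b_\delta(F).$$

**Claim 3.1.** *There are an index $k$ and a germ $u$ such that $t_j\le u\le\tau_j$ for all $j\ge k$, and $(Y_k,B_k(\delta)+u(\delta)H_k)$ is lc for small $\delta$.*

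*Proof.* By Corollary 2.3, we can take $u=\ell_k$ to be the largest of the $\ell_j$. Then $t_j\le\ell_j\le u\le\tau_k\le\tau_j$. ∎

This replaces the boundedness of Fano varieties used in [3]. For terminal varieties, He[12] observed that an ACC statement can take the place of boundedness.

**Claim 3.2.** *There is no infinite succession of links in the case $\lambda>\mu$.*

*Proof.* We adapt to germs the argument of Corti[5], as presented in [3], Claim 2.2. Suppose there is such a succession. Apply Claim 3.1 to it and renumber so that $k=0$. Then
$$c_j\le u\le\tau_j\quad\text{and}\quad c_j<\tau_j\qquad\text{for all }j.\tag{3.1}$$
Let $Z_j\to Y_j$ be the maximal divisorial blow up, with exceptional divisor $E_j$. We have
$$d_j(E_j;u)=(c_j-u)\,m_j(E_j)\le0.$$
By (1.3), Lemma 1.6(b) applies with $t=u(\delta)$, and $L_{Z_j}(\delta,u(\delta))$ is not trivial over $S_j$. So $d_j(F;u)$ and $a_j(F;u)$ are nondecreasing in $j$.

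*Step 1. We may assume, keeping (3.1), that $a_0(F;u)>0$ for every $F$.*

If $c_j=u$ for some $j$, then $a_j(F;u)\ge\theta\delta$ for all $F$, and we start from $Y_j$. So suppose $c_j<u$ for all $j$. Then $a_{j+1}(F;u)>a_j(F;u)$ unless the $j$-th link is an isomorphism at $F$.

By Claim 3.1, $a_0(F;u)\ge0$ for all $F$. The divisors with $a_0(F;u)=0$ are lc places of one lc pair, so they have finitely many centers on $Y_0$. Suppose that at each of these centers some link fails to be an isomorphism. Then $a_j(\,\cdot\,;u)>0$ for large $j$, and we start from $Y_j$.

Otherwise there is an $F$ with $a_0(F;u)=0$ at which every link is an isomorphism. Then $m=m_j(F)$ is independent of $j$. It is positive because $(Y_0,B_0(\delta))$ is klt. From $d_j(F;u)\le-\theta\delta$ and $d_j(F;c_j)\ge0$ we get
$$c_j\le u':=u-\theta\delta/m\qquad\text{for all }j.$$
So (3.1) holds for $u'$.

For any divisor $G$ with $m_0(G)>0$ we have $a_0(G;u')>a_0(G;u)\ge0$. If $m_0(G)=0$, then $a_0(G;u')>0$ because $(Y_0,B_0(\delta))$ is klt. We replace $u$ by $u'$.

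*Step 2. The $E_j$ are distinct and exceptional over $Y_0$, and $d_0(E_j;u)\le0$.*

If $F$ is contracted by $Z_i\dashrightarrow Y_{i+1}$, then $d_j(F;u)>0$ for all $j>i$. So $F$ is not an $E_j$ with $j>i$. Thus $E_j$ lies on none of $Y_0,Z_0,\dots,Z_{j-1}$. Finally, $d_0(E_j;u)\le d_j(E_j;u)\le0$.

*Step 3. Only finitely many $F$ exceptional over $Y_0$ satisfy $d_0(F;u)\le0$.*

Take a test resolution $V$ of $Y_0$. By Step 1 there is a constant $\sigma>0$ with $a_0(F_i;u)\ge\sigma\delta$ for all $i$. We may assume that $F$ is exceptional over $V$. Then $F$ is new, so $a_0(F;u)\le\theta\delta$. Formula (1.2) gives
$$a\Big(F,V,\sum F_i\Big)=0,\qquad\sum\operatorname{mult}_FF_i\le\theta/\sigma.$$
So $F$ is a monomial valuation along a stratum of $\sum F_i$, with bounded integer weights. There are finitely many of these.

Steps 2 and 3 contradict each other. ∎

**Claim 3.3.** *An infinite run ends in a tail of links of type (IV) along which $\tau_j$ is constant. In such a tail no model occurs twice, and $\dim S_j\ge3$.*

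*Proof.* By Claim 3.2, infinitely many links belong to the case $\lambda\le\mu$, which means $t_j=\tau_j$. By Claim 3.1 and monotonicity, $t_j=u=\tau_j$ for all large $j$. So all late links are of type (III) or (IV). The first type lowers the Picard number and the second preserves it. This proves the first assertion.

Consider a link in the tail. Since $\tau$ is unchanged and $D(\delta)\equiv_T-y(\delta)M$, we have $M\cdot Q_r=0$. But $M\cdot Q_0>0$, so the link contains a flip. By Lemma 1.6(b), every germ $d_j(F;u)$ is nondecreasing along the tail, and at each link one of them increases. So no model occurs twice.

Moreover $M\cdot P_r\le0$. So $-M$ is nef, hence semiample, over $T$ on $Z^r$. The map $Y_j\dashrightarrow Z^r$ is small, and $M$ is the pull back of an ample divisor $A_S$ on $S_j$. Hence a multiple of $-A_S$ has no fixed divisor over $T$. If $\dim S_j\le2$, this makes $-A_S$ nef over $T$. That is impossible, since $S_j\to T$ contracts a curve. ∎

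This proves Theorem 0.2(ii). To treat the tail in higher dimension, we use the positivity of $\mathcal H$ on $X''$ to remove the coefficients 1.

**Lemma 3.4.** *Let $Y$ be a model and $t>0$ a rational number with $(Y,B_Y+tH_Y)$ lc. Suppose every prime divisor on $Y$ outside $\operatorname{Supp}B_Y$ lies on $X''$. Then $L_Y(0,t)$ is klt adjoint.*

The condition on divisors holds for every $Y$ when $\mathcal H$ is adapted, because divisors of coefficient $0$ are old.

*Proof.* Let $p:V\to Y$ and $r:V\to X''$ be a common log resolution. Write
$$K_V+\Gamma_1+tH_V=p^*L_Y(0,t),\qquad K_V+\Gamma_2=r^*K_{X''}.$$
The first sub-pair $(V,\Gamma_1)$ is lc and the second is klt. So $\Gamma=(1-\eta)\Gamma_1+\eta\Gamma_2$ is sub-klt for $0<\eta<1$.

The components of $p_*\Gamma_2$ are exceptional over $X''$, so they lie in the support of $B_Y=p_*\Gamma_1$. Choose a rational $\eta$ so small that $p_*\Gamma\ge0$ and $(1-\eta)tH_{X''}-\eta K_{X''}$ is ample.

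Let $N\ge0$ be a general $\mathbb Q$-divisor equivalent to the pull back of this ample divisor, with $(V,\Gamma+N)$ sub-klt. Then
$$K_V+\Gamma+N\sim_{\mathbb Q}(1-\eta)\,p^*L_Y(0,t).$$
So $\Theta=p_*(\Gamma+N)$ is a big klt boundary with $K_Y+\Theta\sim_{\mathbb Q}(1-\eta)L_Y(0,t)$. ∎

**Claim 3.5.** *Theorem 0.2(iii) holds.*

*Proof.* Existence is Lemma 1.4. Let $\mathcal H$ be adapted.

*Step 1. Every run is finite.*

Otherwise let $Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ be a tail as in Claim 3.3. Put $t=\tau_0^0>0$ and $L=L_{Y_0}(0,t)$. At each link $D(0)\equiv_T-y^0M$ with $y^0\ge0$. So the small maps $\psi_j:Y_0\dashrightarrow Y_j$ are $L$-nonpositive. By Lemma 3.4, a positive multiple of $L$ is equivalent to $K_{Y_0}+\Theta'+A$, with $\Theta'$ klt and $A$ ample.

Let $G_0$ be an effective $\mathbb R$-divisor on $Y_0$. On a fixed log resolution, the pull backs of the members of $|G_0|_{\mathbb R}$ have bounded multiplicities. So there is a rational $\alpha>0$ such that $(Y_0,\Theta'+2\alpha G)$ is klt for all $G\in|G_0|_{\mathbb R}$, and $A-2\alpha G_0$ is ample.

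Adding a general member of $|A-2\alpha G|_{\mathbb R}$, we get a klt boundary $\Theta_G\ge2\alpha G$ with $K_{Y_0}+\Theta_G$ equivalent to a positive multiple of $L$. By nonpositivity, $(Y_j,\psi_{j*}\Theta_G)$ is klt for all $j$. Hence so is $(Y_j,2\alpha\psi_{j*}G)$.

By Hashizume's finiteness theorem there are only finitely many models $Y_j$. This contradicts Claim 3.3.

*Step 2. At each $Y\to S_Y$ there are finitely many choices, and for small $\delta$ they are the choices of the klt flowchart.*

If $\lambda>\mu$, a choice is determined by a crepant divisor. Each of the finitely many candidates $Z$ is $\delta$-terminal either for all small $\delta$ or for no small $\delta$.

If $\lambda\le\mu$, a choice is determined by the ray $Q_0$. By Lemma 3.4, $D(0)$ is proportional to some $K_Y+\Theta'+A$ as above. So for small $\delta$, every $D(\delta)$-negative extremal ray is one of the finitely many $(K_Y+\Theta'+A/2)$-negative ones. On each of these, $D(\delta)$ has constant sign for small $\delta$. The stopping rules agree by Proposition 1.5.

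In both cases the two ray game does not depend on $\delta$.

By Steps 1 and 2 and König's lemma, the tree of all runs is finite. Take $\delta$ small enough for each of its vertices. ∎

**Claim 3.6.** *Theorem 0.2(iv) holds.*

*Proof.* Let $\mathcal H$ be complete, and suppose some initial segment has no finite continuation. We can extend it to reach a space $Y_0\to S_0$ from which *every* continuation consists of links of type (IV) preserving $\tau$. Otherwise we could keep appending segments containing a link of another kind, contrary to Claim 3.3.

Put $t=\tau_0^0$ and $L=L_{Y_0}(0,t)$. Let $N$ be the pull back of an ample divisor on $S_0$ with $L+N$ nef. We use the same letters for strict transforms.

*Step 1. We construct a run with scaling of $N$.*

Put $x_{-1}=1$. Suppose we have reached $Y_j$ and $x_{j-1}>0$ such that

- $L+x_{j-1}N$ is nef on $Y_j$;
- $N$ is trivial over $S_j$;
- $Y_0\dashrightarrow Y_j$ is $(L+xN)$-nonpositive for $0\le x\le x_{j-1}$.

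Let $x_j\le x_{j-1}$ be the least $x\ge0$ with $L+xN$ nef on $Y_j$.

Suppose $x_j>0$. By Lemma 1.7(a), $L+x_jN$ is klt adjoint on $Y_0$, and by nonpositivity also on $Y_j$. Lemma 1.7(b) gives a $T$ with $L+x_jN\equiv_T0$ and $L\cdot Q_0<0$. This is a permitted choice, and we make it.

The link is $L$-negative, and $L+x_jN$ is pulled back from $T$. Also $L$ is trivial over $S_{j+1}$, because $\tau$ is preserved. So the three conditions hold for $Y_{j+1}$ and $x_j$.

If $x_j=0$, we continue arbitrarily. All later links are then $L$-trivial, so $L$ stays nef, and we put $x_i=0$ for $i>j$.

We obtain an infinite run in which $Y_j$ is a weak lc model for $L+x_jN$. Let $x_\infty=\lim x_j$.

*Step 2. The divisor $L+x_\infty N$ is klt adjoint on $Y_0$.*

For $x_\infty>0$ this is Lemma 1.7(a). Let $x_\infty=0$, and let $F$ be a divisor on $Y_0$ which is exceptional over $X'$. Take a common resolution $V$ of $Y_0$, $Y_j$ and $X'$, with morphisms $p_0$, $p_j$ and $r$. For $G=L_V(0,t)+x_jp_0^*N$ write
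$$G=p_j^*(L+x_jN)+R=r^*r_*G+R'.$$
By (1.1) and nonpositivity, $R$ is effective and exceptional over $Y_j$. So it does not contain $F$. The divisor $R'$ is $r$-exceptional and $R'-R$ is $r$-nef. By the Negativity Lemma, $R'\le R$.

Since $m_{X'}=0$, the coefficient of $F$ in $R'$ is $d_{X'}(F;0,0)+x_jg$, with $g$ independent of $j$. Letting $j\to\infty$ gives $d_{X'}(F;0,0)\le0$. By (R2), $F$ is new, so it is a component of $B_{Y_0}$. Thus Lemma 3.4 applies with $X''=X'$.

Now both ends of the segment from $L+x_\infty N$ to $L+N$ are klt adjoint. By BCHM, the segment has finitely many weak lc models. This contradicts Claim 3.3. ∎

The proof of Theorem 0.2 is complete.

## §4. Two Examples and the Problems of Bruno–Matsuki

Problem 1 of [3] asks whether Sarkisov related wklt log Mori fiber spaces are always dominated by one log smooth pair through *morphisms* which are processes of the MMP. The answer is no from dimension 3 on.

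**Example 4.1.** Let $X$ and $X'$ be the two small resolutions of the quadric cone $\{xy=zw\}\subset\mathbb P^4$. Both are $\mathbb P^2$-bundles over $\mathbb P^1$. Let $B'$ be the sum of two fibers of $X'\to\mathbb P^1$, and let $B=B_1+B_2$ be its strict transform on $X$.

The surfaces $B_1$ and $B_2$ cut two lines on each fiber of $X\to\mathbb P^1$. They meet transversally along the exceptional curve $\gamma$, and $B_i\cdot\gamma=-1$. So both pairs are log smooth log Mori fiber spaces. Since $(K_X+B)\cdot\gamma=-2$, the map $\Phi$ is a $(K_X+B)$-flip. The two are therefore Sarkisov related, with $(W,B_W)=(X,B)$.

The curve $\gamma$ is an lc center of $(X,B)$. Any MMP from an lc pair to $(X,B)$ is thus an isomorphism over the generic point of $\gamma$. Its source cannot have a morphism to $X'$, because $\Phi$ is undefined along $\gamma$. Products with $\mathbb P^{n-3}$ give examples for every $n\ge3$.

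For a complete polarization, $\gamma$ is the base locus on $X$. So at $\epsilon=1$ every maximal singularity is an lc place of $(X,B)$. The one that is extracted survives on $Y_1$, by Lemma 1.6(a). By (R2), $(Y_1,B_{Y_1})$ is not Sarkisov related to $(X,B)$.

Thus no choice of maximal singularities can keep all the intermediate spaces Sarkisov related, as Problem 2 of [3] would require. The following is true instead. For a finite run and small $\delta$, all the pairs $(Y_j,B_{Y_j}(\delta))$ are Sarkisov related in the sense of [3], through morphisms. Indeed, take a common test resolution $V$. By admissibility and (1.1), the $(K_V+B_V(\delta))$-MMP over $Y_j$ ends with $Y_j$.

The second example shows that some rule for breaking ties is necessary, even for wklt surfaces.

**Example 4.2.** For rational $1\le r\le2$, let $Y_r\supset\mathbb A^2$ be the toric surface with rays $(1,0)$, $(0,1)$ and $-(1,r)$. Let $B_r$ be its curve at infinity. Take
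$$(X,B)=(Y_1,B_1)=(\mathbb P^2,\text{a line}),\qquad(X',B')=(Y_2,B_2),\quad X'=\mathbb P(1,1,2).$$
These pairs are plt. They are Sarkisov related through the smooth toric surface with rays $(1,0)$, $(0,1)$, $-(1,1)$, $-(1,2)$, $-(0,1)$, whose boundary consists of the three curves at infinity.

Let $\mathcal H$ be spanned by the monomials $x^iy^j$ with $i+2j\le2N$, where $N\ge2$. We now set $\delta=0$ and do not break ties.

For $r\le2$, the monomial $x^{2N}$ has a pole of maximal order along $B_r$. So the system on $Y_r$ contains $2ND$, where $D$ is the closure of $\{x=0\}$. The pair $(Y_r,B_r+D)$ is lc.

For each rational $s$ with $r<s\le2$, the toric divisor $E_s$ with ray $-(1,s)$ is an lc place of this pair. Also $m_{Y_r}(E_s)=\operatorname{mult}_{E_s}(2ND)>0$. Since $-(K_{Y_r}+B_r)\equiv(1+r)D$, we get for $r<2$
$$\lambda=2N>\mu=\frac{2N}{1+r},$$
and every $E_s$ is a maximal singularity.

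The link which starts by extracting $E_s$ contracts $B_r$ and ends at $Y_s$. So $r_k=2-1/k$ gives an infinite sequence of links of type (II), with $\lambda$ constant and $\mu$ strictly decreasing. Consecutive vectors $-(k,2k-1)$ form lattice bases, so all the blow ups involved are wklt.

Problems 3, 4 and 5 of [3] ask for the discreteness of $\mu$ along a run, for a definition of $e$, and for the impossibility of an infinite succession of links with $\lambda>\mu$. For the flowchart of §1, Definition 1.2 and Claims 3.2 and 3.3 answer them in every dimension and for every polarization.

Three points are not settled here.

1. For a complete polarization which is not adapted and $n\ge4$, I do not know whether *every* run is finite. By Claim 3.3, only a tail of links of type (IV) with constant $\mu$ could fail to terminate.
2. If $(X,B)$ and $(X',B')$ are wklt, the intermediate pairs are shown to be lc on klt varieties, but not to be wklt.
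3. Log canonical pairs on varieties which are not klt are not treated.

## References

1. C. Birkar, *Singularities of linear systems and boundedness of Fano varieties*, Ann. of Math. 193 (2021).
2. C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
3. A. Bruno, K. Matsuki, *Log Sarkisov program*, Internat. J. Math. 8 (1997). Numbering follows arXiv:alg-geom/9502007.
4. Y. Chen, J. Liu, Y. Wang, *Sarkisov program for algebraically integrable and threefold foliations*, arXiv:2505.15115.
5. A. Corti, *Factoring birational maps of threefolds after Sarkisov*, J. Algebraic Geom. 4 (1995).
6. S. Das, R. Mascharak, *Log Sarkisov program for strongly $\mathbb Q$-factorial compact Kähler threefolds*, arXiv:2610.05158.
7. C. Hacon, J. McKernan, *The Sarkisov program*, J. Algebraic Geom. 22 (2013).
8. C. Hacon, J. McKernan, C. Xu, *ACC for log canonical thresholds*, Ann. of Math. 180 (2014).
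9. J. Han, Z. Li, L. Qi, *ACC for log canonical threshold polytopes*, arXiv:1706.07628.
10. J. Han, J. Liu, Z. Zhuang, *Effective termination of general type MMPs in dimension at most five*, preprint (2025).
11. K. Hashizume, *Full termination of MMP for klt pairs with big boundaries*, arXiv:2609.33679.
12. Y. He, *On the strong Sarkisov program*, arXiv:2311.08750.
13. Y. Kawamata, *On the length of an extremal rational curve*, Invent. Math. 105 (1991).
14. J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
15. K. Miyamoto, *The Sarkisov program on log surfaces*, preprint (2019).
16. Z. Zhuang, *On boundedness of singularities and minimal log discrepancies of Kollár components*, arXiv:2202.06455.
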